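\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{An optimal fractional Goodman--Pollack--Wenger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen's colorful Goodman--Pollack--Wenger theorem concerns a family of convex sets in $\R^d$ which carries a matroid. If all independent $(k+2)$-tuples are consistent with a point configuration in $\R^k$, where $k<d$, then the sets missed by some hyperplane have rank at most $k+1$. We show that if $b$ of these tuples are inconsistent, then the sets missed by some hyperplane have a rank $m$ with $\binom{m}{k+2}\le b$. For $k=d-1$ equality occurs for every $m$. The result extends to real and complex flats of every dimension. We also obtain the optimal colorful fractional Goodman--Pollack--Wenger theorem, and an extension of the Eckhoff--Kalai upper bound theorem to transversals. The proof averages a parity identity of Borsuk--Ulam type with weights in a field of characteristic two.
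\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem has no direct analogue for lines. Its place is taken by the following theorem of Hadwiger \cite{Had}:

\begin{quote}
{\em Let $F$ be a finite, linearly ordered family of pairwise disjoint convex sets in the plane. If every three members are met by some line in the given order, then a single line meets all members of $F$.}
\end{quote}

Goodman and Pollack \cite{GP}, Wenger \cite{Wen}, and Pollack and Wenger \cite{PW} extended this to arbitrary convex sets in $\R^d$. The ordering becomes a map $\varphi:F\to\R^k$ with $k<d$, and one requires that
\[
\conv G_1\cap\conv G_2=\emptyset\implies\conv\varphi(G_1)\cap\conv\varphi(G_2)=\emptyset \tag{$\ast$}
\]
for all disjoint subfamilies $G_1,G_2$ with at most $k+2$ members in total. Then $F$ has a \emph{hyperplane transversal}, that is, some hyperplane meets all its members.

Arocha, Bracho, and Montejano \cite{ABM} conjectured a colorful version. It was proved by Holmsen \cite{Hol} (see also \cite{CGH}) in the matroid setting of Kalai and Meshulam \cite{KM}: if $(\ast)$ holds within the independent sets of a matroid on $F$ with rank function $\mu$, then some $G\subset F$ with $\mu(F\setminus G)\le k+1$ has a hyperplane transversal. Later McGinnis and Sadovek \cite{MS} found a counterpart of $(\ast)$ for real and complex flats of any dimension, and Sadovek \cite{Sad} extended Holmsen's theorem to that setting. In another direction, which we do not pursue, Sober\'on \cite{Sob} replaced the matroid by more general complexes.

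\medskip

These theorems assume that the condition holds without exception. Here we determine what remains true when it fails a given number of times. For points in place of hyperplanes this is the fractional Helly problem. Its optimal solution is due to Eckhoff \cite{Eck} and Kalai \cite{Kal}, and in the colorful case to Bulavka, Goodarzi, and Tancer \cite{BGT}. For hyperplanes, Alon and Kalai \cite{AK} proved a fractional theorem with no ordering condition. As there is no Helly theorem for hyperplanes when $d\ge2$, the fraction guaranteed by such a theorem must stay bounded away from $1$. Fractional theorems for flats are also known for fat sets \cite{JP}, and for flats that meet fixed anchor sets in a prescribed way \cite{SY}.

\subsubsection*{Notation and terminology}
Families are finite, their members are nonempty, and repetitions are allowed. For a family $G$, the convex hull of its union is $\conv G$. The underlying space of a simplicial complex $K$ is $\|K\|$. Homology and cohomology have coefficients in $\mathbb Z_2$.

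Let $\K$ be $\R$ or $\mathbb C$. We fix integers $0\le k\le\ell<d$ and put
\[
c=d-\ell,\qquad N=c\,(k+1)\dim_\R\K .
\]
An \emph{$\ell$-flat} is a $\K$-affine subspace of $\K^d$ of dimension $\ell$. It is an \emph{$\ell$-transversal} to a family if it meets every member. For a point $x$ we write $\hat x=(1,x)$.

Let $F$ be a family of convex sets in $\K^d$ and let $\varphi:F\to\K^k$. Following \cite{MS,Sad}, we call $T\subset F$ \emph{consistent} if, whenever vectors $\eta_A\in\K^c$, not all zero, satisfy $\sum_{A\in T}\eta_A\otimes\widehat{\varphi(A)}=0$, there are points $q_A\in A$ and reals $t_A\ge0$ such that
\[
\sum_{A\in T}t_A\eta_A\otimes\hat q_A=0\qquad\text{and some }t_A\eta_A\neq0 .
\]
Subfamilies of a consistent family are consistent. In the case of \emph{real hyperplanes} ($\K=\R$ and $c=1$) we have $N=k+1$, and $T$ is consistent exactly when $(\ast)$ holds for all disjoint $G_1,G_2\subset T$. We recall why at the end of Section~\ref{sec:proof}.

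\subsubsection*{Main results}
We begin with the case of real hyperplanes.

\begin{theorem}\label{thm:hyp}
Let $F$ be a family of convex sets in $\R^d$ carrying a matroid with rank function $\mu$, and let $\varphi:F\to\R^k$ be any map, where $0\le k<d$. Let $b$ be the number of independent subfamilies of size $k+2$ which contain disjoint $G_1,G_2$ violating $(\ast)$. Then some $G\subset F$ has a hyperplane transversal and satisfies
\[
\binom{\mu(F\setminus G)}{k+2}\le b .
\]
\end{theorem}

Holmsen's theorem is the case $b=0$. The general statement allows flats of any dimension and several matroids at once.

\begin{theorem}\label{thm:main}
Let $F$ be a family of compact convex sets in $\K^d$, partitioned into $F_1,\dots,F_s$, and let $\varphi:F\to\K^k$ be any map. Let $\mu_i$ be the rank function of a matroid on $F_i$, and let $a_1,\dots,a_s$ be positive integers with sum $N+1$. Call $T\subset F$ \emph{admissible} if $T\cap F_i$ is independent of size $a_i$ for every $i$, and let $b$ be the number of inconsistent admissible subfamilies. Put
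\[
m_i=\min\{\mu_i(F_i\setminus G): G\subset F_i\text{ has an $\ell$-transversal}\}.
\]
Then
\[
\binom{m_1}{a_1}\binom{m_2}{a_2}\cdots\binom{m_s}{a_s}\le b .
\]
If $k=\ell$, then equality is attained for all values of the $a_i$ and the $m_i$.
\end{theorem}

Sadovek's theorem \cite[Theorem 1.6]{Sad} is the case $s=1$, $b=0$. At the other extreme, take $s=N+1$, $a_i=1$, and $\mu_i(G)=|G|$. The inequality becomes $m_1\cdots m_{N+1}\le b$, and dividing by $|F_1|\cdots|F_{N+1}|$ gives the following.

\begin{corollary}\label{cor:frac}
Let $F$ be a family of compact convex sets in $\K^d$, partitioned into nonempty classes $F_1,\dots,F_{N+1}$, and let $\varphi:F\to\K^k$. If at least a fraction $\alpha$ of the tuples in $F_1\times\dots\times F_{N+1}$ are consistent, then for some $i$ there is an $\ell$-flat which meets at least
\[
\bigl(1-(1-\alpha)^{1/(N+1)}\bigr)\,|F_i|
\]
members of $F_i$.
\end{corollary}

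Without colors we can count the consistent subfamilies of every size.

\begin{theorem}\label{thm:ubt}
Let $F$ be a family of $n$ compact convex sets in $\K^d$, and let $\varphi:F\to\K^k$. Let $r\ge0$ be an integer with $N+\ell-k+r<n$, and suppose that no $\ell$-flat meets more than $N+\ell-k+r$ members of $F$. Then, for every $j$, the number of consistent subfamilies of size $j$ is at most
\[
\sum_{i=0}^{N}\binom{n-r}{i}\binom{r}{j-i}.
\]
\end{theorem}

\subsubsection*{Remark}
For real hyperplanes we have $N+\ell-k=d$. Thus if every hyperplane misses at least $m\ge1$ members of $F$, then at least $\binom{m+d}{k+2}$ of the $(k+2)$-tuples are inconsistent. In Hadwiger's setting, if every line misses at least $m$ of the sets, then at least $\binom{m+2}{3}$ triples have no line transversal in the given order. For $\K=\R$ and $k=\ell=0$, every subfamily with a common point is consistent. So Theorem~\ref{thm:ubt} contains the upper bound theorem of \cite{Eck,Kal}, and Corollary~\ref{cor:frac} contains the optimal colorful fractional Helly theorem for convex sets \cite{BGT}.

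Corollary~\ref{cor:frac} and Theorem~\ref{thm:ubt} are optimal whenever $k=\ell$, and for real hyperplanes they are optimal for every $k$. Theorem~\ref{thm:hyp} is exact for $k=d-1$ and asymptotically exact for smaller $k$. We do not know the best bounds in the remaining cases with $k<\ell$. The examples are in Section~\ref{sec:ex}, where we also show that the minima $m_i$ in Theorem~\ref{thm:main} cannot be replaced by the ranks missed by one common flat.

\section{Proof of Theorems \ref{thm:hyp} and \ref{thm:main}}\label{sec:proof}

We label the vertices of a triangulated space of flats by members of $F$ which these flats miss. For a parity reason, every such labeling produces an inconsistent subfamily. Averaging over all labelings will show that the inconsistent subfamilies index a spanning set of a vector space of dimension $\prod_i\binom{m_i}{a_i}$.

\subsubsection*{The space of flats}
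This step adapts the test map of McGinnis and Sadovek \cite{MS}. Let $X$ be the Grassmannian of $c$-dimensional subspaces of the space of $\K$-affine functions $\K^d\to\K$. Let $\gamma$ be its tautological bundle, and let $e$ be the top Stiefel--Whitney class of $\gamma$ as a real bundle. We need the standard fact that
\begin{equation}\label{eq:euler}
e^{\ell+1}\neq0 .
\end{equation}
To see this, note that evaluation at $\ell+1$ affinely independent points defines a section of $(\gamma^*)^{\oplus(\ell+1)}$. Its only zero is the space $V_0$ of all affine functions vanishing at these points. In a standard chart around $V_0$ the section is a linear isomorphism, so the zero is transverse. Since $\gamma^*\cong\gamma$ as real bundles, \eqref{eq:euler} follows. In particular the bundle $E=\gamma\otimes_\K\K^{k+1}$, of real rank $N$, has $w_N(E)=e^{k+1}\ne0$.

For $V\in X$ and $A\in F$ put
\begin{align*}
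S(V)&=\{A\in F:\text{some $y\in V$ has $\operatorname{Re}y>0$ on $A$}\},\\
U_A&=\{V\in X:A\in S(V)\}.
\end{align*}
Let $f_1,\dots,f_c$ be a basis of $V$. If $A\notin S(V)$, then by the separation theorem the image of $A$ under $(f_1,\dots,f_c)$ contains the origin. The common zero set of the $f_j$ is empty or an $\ell$-flat. Hence
\begin{equation}\label{eq:trans}
F\setminus S(V)\text{ has an $\ell$-transversal for every }V\in X .
\end{equation}
The set $U_A$ is open because $A$ is compact. A partition of unity gives a continuous section $y_A$ of $\gamma$ over $U_A$ such that each function $y_A(V)$ has positive real part on $A$. Then $\psi_A=y_A\otimes\widehat{\varphi(A)}$ is a section of $E$ over $U_A$.

\begin{lemma}\label{lem:nonzero}
If $T\subset S(V)$ is consistent, then $0\notin\conv\{\psi_A(V):A\in T\}$.
\end{lemma}

\begin{proof}
Suppose that a convex combination $\sum\beta_A\psi_A(V)$ vanishes, and write $\beta_Ay_A(V)=\sum_j\eta_{A,j}f_j$ in a basis of $V$. The vectors $\eta_A\in\K^c$ are not all zero, and $\sum\eta_A\otimes\widehat{\varphi(A)}=0$. Take $q_A$ and $t_A$ as in the definition of consistency. As $f_j(q)$ is linear in $\hat q$, we have $\sum_At_A\eta_{A,j}f_j(q_A)=0$ for each $j$. Summing over $j$ gives $\sum_At_A\beta_A\,y_A(V)(q_A)=0$. But some $t_A\beta_A$ is positive, so this sum has positive real part, a contradiction.
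\end{proof}

\subsubsection*{Averaging over labelings}
A \emph{list system} consists of
\begin{itemize}
\item a finite $N$-dimensional simplicial complex $K$ with $\|K\|\subset X$, on which $w_N(E)$ is nonzero;
\item a \emph{type} $\tau(v)\in\{0,\dots,N\}$ for each vertex $v$, such that adjacent vertices have different types;
\item a nonempty \emph{list} $J_v\subset F$ for each vertex $v$, such that for $A\in J_v$ the set $U_A$ contains every closed simplex containing $v$.
\end{itemize}
A \emph{labeling} $\lambda$ of a simplex, or of all of $K$, assigns to each of its vertices $v$ a member $\lambda(v)\in J_v$. We write $\lambda(\sigma)$ for the set of labels used on a simplex $\sigma$.

Let $\FF$ be an infinite field of characteristic two, and let $R$ be a polynomial ring over $\FF$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Consider a list system, elements $x_A\in R$ for $A\in F$, and nonzero elements $u_0,\dots,u_N\in R$. Suppose that $u_{\tau(v)}$ lies in the $\FF$-span of $\{x_A:A\in J_v\}$ for every vertex $v$. Then $u_0u_1\cdots u_N$ lies in the $\FF$-span of the products $\prod_{v\in\sigma}x_{\lambda(v)}$, where $\sigma$ is an $N$-simplex and $\lambda$ is a labeling of $\sigma$ for which $\lambda(\sigma)$ is inconsistent.
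\end{lemma}

\begin{proof}
For each labeled simplex $(\sigma,\lambda)$ of dimension less than $N$ we choose a nowhere zero section $\psi_{\sigma,\lambda}$ of $E$ over $\sigma$, compatibly with restriction to faces. We proceed by induction on dimension. If $\lambda(\sigma)$ is consistent, put
\begin{equation}\label{eq:section}
\psi_{\sigma,\lambda}(V)=\sum_{v\in\sigma}\beta_v(V)\,\psi_{\lambda(v)}(V),
\end{equation}
where the $\beta_v$ are the barycentric coordinates. This is nowhere zero by Lemma~\ref{lem:nonzero}, and the same formula has been used on all faces of $\sigma$. If $\lambda(\sigma)$ is inconsistent, take any nowhere zero extension of the section already given on $\partial\sigma$. One exists because $E$ is trivial over $\sigma$ and $\R^N\setminus\{0\}$ is $(N-2)$-connected.

A labeled $N$-simplex $(\sigma,\lambda)$ now has a nowhere zero section on its boundary. After trivializing $E$ over $\sigma$, this is a map $\partial\sigma\to\R^N\setminus\{0\}$. Let $\theta(\sigma,\lambda)\in\mathbb Z_2$ be its degree modulo two. (For $N=1$ this is $1$ exactly when the two values have opposite signs.) If $\lambda(\sigma)$ is consistent, then $\theta(\sigma,\lambda)=0$, since \eqref{eq:section} extends the section over $\sigma$ without zeros.

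Fix an $N$-cycle $Z$ of $K$, viewed as a set of simplices, on which $w_N(E)$ takes the value $1$. Every labeling $\lambda$ of $K$ yields a nowhere zero section over the $(N-1)$-skeleton. The obstruction cocycle of any such section, reduced modulo two, represents $w_N(E)$ \cite[\S12]{MiSt}. Therefore
\begin{equation}\label{eq:parity}
\sum_{\sigma\in Z}\theta(\sigma,\lambda|_\sigma)=1\qquad\text{for every labeling $\lambda$ of $K$.}
\end{equation}

For each vertex $v$ write $u_{\tau(v)}=\sum_{A\in J_v}\kappa_{v,A}x_A$ with $\kappa_{v,A}\in\FF$. In the fraction field of $R$, which has characteristic two, define
\[
\pi_v(A)=\frac{\kappa_{v,A}\,x_A}{u_{\tau(v)}},\qquad\text{so that}\qquad\sum_{A\in J_v}\pi_v(A)=1 .
\]
We treat these weights as the probabilities of independent random labels. That is, we multiply \eqref{eq:parity} by $\prod_v\pi_v(\lambda(v))$ and sum over all labelings of $K$. The right side sums to $1$. In the term of $\sigma$ on the left, the weights at each vertex outside $\sigma$ sum to $1$. We are left with
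\[
\sum_{\sigma\in Z}\ \sum_{\lambda\text{ labeling of }\sigma}\theta(\sigma,\lambda)\prod_{v\in\sigma}\frac{\kappa_{v,\lambda(v)}\,x_{\lambda(v)}}{u_{\tau(v)}}=1 .
\]
An $N$-simplex has one vertex of each type, so every product has denominator $u_0\cdots u_N$. Clearing this denominator proves the lemma.
\end{proof}

\subsubsection*{Choosing the lists}
Let $Y$ be a subcomplex of a triangulation of $X$ on which $w_N(E)$ is nonzero. (In this section $Y=X$.) The open sets $\bigcap_{A\in S(V)}U_A$, for $V\in Y$, cover $Y$. Subdivide $Y$ until every closed vertex star lies in one of them, and let $K$ be the barycentric subdivision of the $N$-skeleton. Restriction to the $N$-skeleton is injective on $H^N$, so $w_N(E)$ is nonzero on $K$. As in \cite{Su}, give each vertex of $K$ the type equal to the dimension of the face whose barycenter it is. For a simplex $\sigma$ of $K$ put
\[
S_\sigma=\{A\in F: U_A\text{ contains every closed simplex of $K$ containing }\sigma\}.
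\]
By construction,
\begin{equation}\label{eq:mono}
S_\sigma\subset S_{\sigma'}\text{ if }\sigma\subset\sigma',\qquad\text{and each $S_\sigma$ contains $S(V)$ for some $V\in Y$.}
\end{equation}
If the sets $S_v$ are nonempty, they form a list system. We must still arrange that the labels on a simplex are independent. Like Holmsen \cite{Hol}, we use that the complex of independent sets of a matroid of rank $m$ is $(m-2)$-connected \cite[Proposition 6.2]{BKL}. We need a version for large independent sets, which is an instance of rank selection \cite{Bj}.

\begin{lemma}\label{lem:conn}
Let $1\le j\le m$. In a matroid of rank at least $m$, order by inclusion the independent sets $J$ with $j\le|J|\le m$. The order complex $P_j$ of this poset is $(m-j-1)$-connected.
\end{lemma}

\begin{proof}
By truncation we may assume that the rank is $m$. Every $P_j$ is nonempty, and $P_1$ is the barycentric subdivision of the complex of independent sets. For $j<m$, the complex $P_j$ arises from $P_{j+1}$ by attaching one cone for each independent set $J$ of size $j$. The base of this cone is the subdivided complex of independent sets of the contraction by $J$, which is $(m-j-2)$-connected. So the inclusion $P_{j+1}\subset P_j$ is an isomorphism on homotopy groups in dimensions up to $m-j-2$. The lemma follows by induction on $j$.
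\end{proof}

Now consider the setting of Theorem~\ref{thm:main}. We may assume that $m_i\ge a_i$ for all $i$, since otherwise the inequality is trivial. Partition the types $0,\dots,N$ into sets $I_1,\dots,I_s$ with $|I_i|=a_i$.

\begin{lemma}\label{lem:lists}
There is a list system with the following properties for each $i$.
\begin{enumerate}
\item[(a)] If $\tau(v)\in I_i$, then $J_v\subset F_i$ and $|J_v|\ge m_i-a_i+1$.
\item[(b)] In any $N$-simplex, the lists of the vertices with types in $I_i$ are contained in a common independent set $B_i\subset F_i$ of size $m_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K$ as above with $Y=X$. By \eqref{eq:trans} and \eqref{eq:mono} we have $\mu_i(S_\sigma\cap F_i)\ge m_i$ for every $\sigma$. For $S\subset F$, let $\Delta_i(S)$ be the order complex of the independent subsets of $S\cap F_i$ with between $m_i-a_i+1$ and $m_i$ elements. By Lemma~\ref{lem:conn}, each $\Delta_i(S_\sigma)$ is $(a_i-2)$-connected, and by \eqref{eq:mono} these complexes increase with $\sigma$.

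The subcomplex $K_i$ induced by the vertices with types in $I_i$ has dimension $a_i-1$. Extending over one skeleton at a time, we obtain a continuous map $\|K_i\|\to\|\Delta_i(F)\|$ which sends every simplex $\sigma$ into $\|\Delta_i(S_\sigma)\|$. Take a simplicial approximation $v\mapsto J_v$ of this map, defined on a complex $K_i'$ obtained from $K_i$ by one or more barycentric subdivisions. Then $J_v\subset S_\sigma$, where $\sigma$ is the smallest simplex of $K_i$ containing the point $v$. The lists on a simplex of $K_i'$ form a chain, whose largest member extends to an independent set of size $m_i$. Since $K_i'$ is a barycentric subdivision of dimension $a_i-1$, we can give its vertices new types in $I_i$ so that adjacent vertices have different types.

Each simplex of $K$ is a join $\sigma_1*\dots*\sigma_s$ with $\sigma_i$ a possibly empty simplex of $K_i$. Replacing each $\sigma_i$ by its subdivision yields a subdivision $K'$ of $K$, whose vertices are those of the $K_i'$. With $v$ and $\sigma$ as above, a simplex of $K'$ containing $v$ lies in a simplex of $K$ containing $\sigma$, and hence in $U_A$ for all $A\in J_v$. So $K'$ carries the required list system.
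\end{proof}

\subsubsection*{Counting dimensions}
Vectors in a space $W$ are in \emph{general position} if any $\dim W$ or fewer of them are linearly independent. We write $x_T=\prod_{A\in T}x_A$. Repeated labels are handled by the following fact, familiar from polynomial interpolation \cite{CY}.

\begin{lemma}\label{lem:sqfree}
Let $(x_A)_{A\in B}$ be in general position in an $\FF$-vector space $W$ of dimension $D\ge1$, where $|B|=D+j-1$ and $j\ge0$. Then the products $x_T$ with $T\subset B$ and $|T|=j$ form a basis of $\Sym^jW$.
\end{lemma}

\begin{proof}
For each such $T$, choose a nonzero point of the dual space $W^*$ at which the $D-1$ linear forms $x_A$, $A\in B\setminus T$, vanish. At this point $x_T$ is nonzero and all the other products vanish. So the products are linearly independent, and their number is $\binom{D+j-1}{j}=\dim\Sym^jW$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
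Let $W_i$ be an $\FF$-vector space of dimension $m_i-a_i+1$, and choose vectors $x_A\in W_i$, for $A\in F_i$, in general position. In the polynomial ring $R=\Sym(W_1\oplus\dots\oplus W_s)$ consider the subspace
\[
Q=\Sym^{a_1}W_1\otimes\dots\otimes\Sym^{a_s}W_s,\qquad\dim Q=\prod_{i=1}^s\binom{m_i}{a_i}.
\]
It is spanned by the products $u_0\cdots u_N$, where $0\ne u_j\in W_i$ for $j\in I_i$. Take the list system of Lemma~\ref{lem:lists}. By (a), the vectors $x_A$ with $A\in J_v$ span $W_i$ whenever $\tau(v)\in I_i$. So by Lemma~\ref{lem:key}, $Q$ is spanned by the products $\prod_{v\in\sigma}x_{\lambda(v)}$ of those labeled $N$-simplices for which $T=\lambda(\sigma)$ is inconsistent.

Such a product equals $x_T\,h_1\cdots h_s$, where $h_i\in\Sym^{j_i}W_i$ and $j_i=a_i-|T\cap F_i|$. The set $B_i$ from (b) contains $T\cap F_i$, so $|B_i\setminus T|=\dim W_i+j_i-1$. By Lemma~\ref{lem:sqfree}, $h_i$ is a linear combination of the $x_C$ with $C\subset B_i\setminus T$ and $|C|=j_i$. Thus our product is a linear combination of elements $x_{T'}$ with $T'$ admissible and $T'\supset T$. Each such $T'$ is inconsistent. Hence $Q$ is spanned by $b$ vectors, and $\dim Q\le b$.
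\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Here the $\eta_A$ in the definition of consistency are real numbers. Suppose $(\ast)$ holds within $T$. Given the $\eta_A$, let $G_1$ and $G_2$ consist of the members with $\eta_A>0$ and $\eta_A<0$, respectively. Then $\conv\varphi(G_1)$ meets $\conv\varphi(G_2)$, so $\conv G_1$ and $\conv G_2$ have a common point. Writing it in two ways as a convex combination of points $q_A\in A$ gives the required relation. Conversely, suppose $T$ is consistent and $G_1,G_2\subset T$ are disjoint. A common point of $\conv\varphi(G_1)$ and $\conv\varphi(G_2)$ gives numbers $\eta_A$ which are nonnegative on $G_1$, nonpositive on $G_2$, and zero elsewhere. The resulting relation among the $\hat q_A$ gives a common point of $\conv G_1$ and $\conv G_2$.

So for compact sets, Theorem~\ref{thm:hyp} is the case $s=1$ of Theorem~\ref{thm:main}. The general case reduces to this one as in \cite{Hol}. Each nonempty intersection $\conv G_1\cap\conv G_2$ is certified by finitely many points of the members. We can therefore shrink the members to nonempty polytopes without changing which subfamilies are consistent.
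\end{proof}

For real hyperplanes, the same reduction removes compactness from all our statements.

\section{Proof of Theorem \ref{thm:ubt}}

Put $p=n-r$, $D=p-N$, and $m=D-(\ell-k)$. By \eqref{eq:trans} and the hypothesis, $|S(V)|\ge m\ge1$ for all $V\in X$.

We first pass to a part of $X$ where $|S(V)|\ge D$. Take a triangulation $L$ of $X$ in which every closed vertex star lies in one of the sets $\bigcap_{A\in S(V)}U_A$, and define $S_\sigma$ as before with $L$ in place of $K$. In the barycentric subdivision of $L$, let $Y$ be the subcomplex induced by the barycenters of the $\sigma$ with $|S_\sigma|\ge D$. For $m\le i<D$, let $Y_i$ be induced by those with $|S_\sigma|=i$. Then $|S(V)|\ge D$ for every $V\in Y$. By monotonicity, $S_\sigma$ is constant on each component of $Y_i$. That component therefore lies in some $U_A$, where $\gamma$ has the nowhere zero section $y_A$. Hence $e$ vanishes on each of the $\ell-k$ complexes $Y_i$.

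The open stars of $Y$ and of the $Y_i$ cover $X$ and deformation retract onto these subcomplexes. Recall that if each of several classes vanishes on a corresponding member of an open cover, then their cup product is zero. So if $e^{k+1}$ vanished on $Y$, we would have $e^{k+1}e^{\ell-k}=0$, contrary to \eqref{eq:euler}. Thus $w_N(E)$ is nonzero on $Y$, and the construction leading to \eqref{eq:mono} gives a list system in which every list has at least $D$ members.

\medskip

Let $W$ have basis $\xi_0,\dots,\xi_{D-1}$ over $\FF$. Choose distinct $z_A\in\FF$ for $A\in F$, and put $x_A=\sum_iz_A^i\xi_i$. These vectors are in general position. Apply Lemmas~\ref{lem:key} and~\ref{lem:sqfree} as in the proof of Theorem~\ref{thm:main}, using in place of $B_i$ any subfamily of size $p=D+N$ that contains $\lambda(\sigma)$. We find that
\begin{equation}\label{eq:span}
\text{the $x_T$ with $T$ inconsistent and $|T|=N+1$ span $\Sym^{N+1}W$.}
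\end{equation}

To treat larger subfamilies we move to the exterior algebra, the setting of Kalai's proof \cite{Kal}, by means of the classical Hermite reciprocity. Put $\nu(z)=(1,z,\dots,z^{p-1})$ and $\nu_T=\bigwedge_{A\in T}\nu(z_A)$. We claim that the $\nu_T$, with $T$ as in \eqref{eq:span}, span $\bigwedge^{N+1}\FF^p$.

Suppose a nonzero functional vanishes on them. Its value on $\nu(z_0)\wedge\dots\wedge\nu(z_N)$ is a nonzero alternating polynomial in $z_0,\dots,z_N$, of degree less than $p$ in each variable. Division by the Vandermonde determinant leaves a nonzero symmetric polynomial $P$, of degree less than $D$ in each variable, which vanishes at $(z_A)_{A\in T}$ for all these $T$. The monomial symmetric polynomials with this degree bound are exactly the coefficients of $\prod_{j=0}^N\bigl(\sum_iz_j^i\xi_i\bigr)$ as a polynomial in the $\xi_i$. Expanding $P$ in them gives a nonzero functional on $\Sym^{N+1}W$ which vanishes on the $x_T$. This contradicts \eqref{eq:span} and proves the claim.

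\medskip

Let $\FF^F$ have basis $(\varepsilon_A)_{A\in F}$. The monomials $\bigwedge_{A\in T}\varepsilon_A$ with $T$ inconsistent span a graded ideal $\mathcal I$ of $\bigwedge\FF^F$. The linear map $\varepsilon_A\mapsto\nu(z_A)$ is onto $\FF^p$, and by the claim it sends the degree $i$ part of $\mathcal I$ onto $\bigwedge^i\FF^p$ for each $i>N$. Choose a basis $f_1,\dots,f_n$ of $\FF^F$ whose last $r$ vectors span the kernel, and write $f_I=\bigwedge_{i\in I}f_i$.

For each $I\subset\{1,\dots,p\}$ with $|I|>N$, choose $g_I\in\mathcal I$ of degree $|I|$ with the same image as $f_I$. For $J\subset\{p+1,\dots,n\}$, the element $g_I\wedge f_J\in\mathcal I$ equals $f_{I\cup J}$ plus a combination of monomials with more than $|J|$ factors from the kernel. These elements are therefore linearly independent. Counting those of degree $j$, we see that at least $\sum_{i>N}\binom pi\binom r{j-i}$ subfamilies of size $j$ are inconsistent. Subtracting this from $\binom nj$ completes the proof. \qed

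\section{Sharpness of the bounds}\label{sec:ex}

If some affine map $\K^k\to\K^d$ sends $\varphi(A)$ into $A$ for every $A\in T$, then $T$ is consistent: take these images as the $q_A$, and take $t_A=1$. The examples below use unbounded sets. Only finitely many points are needed to certify the consistencies we use, so intersecting with a large ball makes the examples compact.

\subsubsection*{The case $k=\ell$}
Write $\K^d=\K^k\times\K^c$. The affine maps $h:\K^k\to\K^c$ form a real vector space $\mathcal H$ of dimension $N$. Choose points $p_j\in\K^k$, real linear functionals $\omega_j$ on $\K^c$, and reals $\rho_j$ generically, and consider the hyperplanes
\[
\{h\in\mathcal H:\omega_j(h(p_j))=\rho_j\}.
\]
Any $N$ of them have independent normals, and no $N+1$ have a common point. Indeed, for $h\ne0$ the expression $\omega(h(p))$ is a nonzero real polynomial in $(\omega,p)$, so a generic normal avoids any finitely many given proper subspaces.

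For Theorem~\ref{thm:main}, fix affinely independent points $o_0,\dots,o_k\in\K^k$ and a small $\epsilon>0$. Let the class $C_j$ consist of the two sets
\[
A_j^{\pm}=\{p_j\}\times\{y\in\K^c:\pm(\omega_j(y)-\rho_j)\ge\epsilon\}
\]
and one copy of each of the sets $\{o_0\}\times\K^c,\dots,\{o_k\}\times\K^c$. Let $\varphi$ send every set to its projection on $\K^k$. A $k$-flat meeting the last $k+1$ sets is the graph of some $h\in\mathcal H$, and so it cannot meet both $A_j^+$ and $A_j^-$. Thus no class has a $k$-transversal.

Fix $N+1$ classes and choose one member from each. If at most $N$ of the chosen members have the form $A_j^\pm$, then some graph meets all the chosen members, and the choice is consistent. Since $N+1$ hyperplanes in general position cut $\mathcal H$ into $2^{N+1}-1$ regions, the same holds, for small $\epsilon$, for all but one of the remaining $2^{N+1}$ choices. Now let $F_i$ be the union of $m_i$ classes, with different classes for different $i$, and let $\mu_i(G)$ be the number of classes that $G$ meets. The minima in Theorem~\ref{thm:main} are then the given $m_i$, and $b\le\prod_i\binom{m_i}{a_i}$. This proves the assertion about equality.

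For Theorem~\ref{thm:ubt}, take $n-r$ \emph{small} sets $\{p_j\}\times\{y:\omega_j(y)=\rho_j\}$, mapped by $\varphi$ to the $p_j$, together with $r$ copies of $\K^d$, mapped anywhere. A graph meets at most $N$ small sets. Any other $k$-flat projects into a proper flat of $\K^k$, and so meets at most $k\le N$ of them. Every subfamily with at most $N$ small sets is consistent, so the bound is attained for all $j$.

\subsubsection*{Real hyperplanes}
For any $k<d$, let the small sets be $n-r$ points in general position in $\R^d$, with images in general position in $\R^k$, and add $r$ copies of $\R^d$. A hyperplane meets at most $d+r$ members, and every subfamily with at most $N=k+1$ small sets is consistent. So the bound in Theorem~\ref{thm:ubt} is again attained. With $r=0$ and $n=m+d$, every hyperplane misses at least $m$ members while $b\le\binom{m+d}{k+2}$. Hence Theorem~\ref{thm:hyp} is asymptotically exact as $m\to\infty$.

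For Corollary~\ref{cor:frac}, use either kind of small set, and let each $F_i$ consist of $m$ small sets of its own and $n-m$ copies of the whole space. At least a fraction $1-(m/n)^{N+1}$ of the tuples are consistent, and a flat meets at most $n-m+N+\ell-k$ members of any class. Letting $n\to\infty$ with $m=\lfloor(1-\alpha)^{1/(N+1)}n\rfloor$ shows that the constant cannot be increased.

\subsubsection*{One flat does not suffice}
A natural strengthening of Theorem~\ref{thm:hyp} would replace $\binom{\mu(F\setminus G)}{k+2}$ by the number of independent $(k+2)$-subsets of $F\setminus G$. For $k+2$ color classes, this asks for a single hyperplane such that the product of the numbers of sets it misses in each class is at most $b$. This is false already for $d=1$ and $k=0$.

Put $g(i)=\lceil2n^2/(n+i)\rceil$ for $0\le i\le n$. For each $0\le i<n$ take
\begin{itemize}
\item a red ray $(-\infty,i]$ and $g(i)-g(i+1)$ blue copies of $[i+\frac12,\infty)$;
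\item a blue ray $(-\infty,n+i]$ and $g(i)-g(i+1)$ red copies of $[n+i+\frac12,\infty)$.
\end{itemize}
Add $n$ blue copies each of $(-\infty,2n]$ and $[2n+\frac12,\infty)$. For $0\le i\le n$, the point $i$ misses $n+i$ red and $g(i)$ blue rays, and the point $n+i$ misses $g(i)$ red and $n+i$ blue rays. The point $2n+1$ misses $n$ red and $2n$ blue rays. Every other point misses all the rays missed by one of these integers. So every point misses both members of at least $2n^2$ red--blue pairs. On the other hand, the number of disjoint red--blue pairs is
\[
b=\sum_{i=0}^{n-1}\bigl(2g(i)-n\bigr)=(4\ln2-1)\,n^2+O(n),
\]
which is less than $2n^2$ for large $n$.

\end{document}
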